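\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}_q}
\newcommand{\Fb}{\overline{\mathbb{F}}_q}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{C^{\mathbb{A}}(\ell,m)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}

\title{Affine Grassmann Codewords of Weight Below the Mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The minimum weight codewords of an affine Grassmann code are determinants. We extend this description to all codewords of weight at most $1-\eps$ times the mean, for every $\eps>0$ and over every finite field. Such a codeword is the sum of a polynomial of bounded degree and a few Pfaffian terms. The bounds are independent of the size of the matrices, and the bound on the number of terms is sharp. We also list and count the codewords of weight less than $1+q^{-2}$ times the minimum distance.
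\end{abstract}
\maketitle

\section{Introduction}

The codewords of Reed-Muller codes are understood well beyond the minimum weight. Kasami and Tokura \cite{KT} listed the binary codewords of weight less than twice the minimum. Green and Tao \cite{GT} and Kaufman and Lovett \cite{KL} showed that, for a fixed order, a codeword whose relative weight is bounded away from the mean is a function of boundedly many polynomials of lower degree. We prove results of both kinds, with no bound on the degree, for the affine Grassmann code $\C$. This code is obtained by evaluating linear combinations of the minors of a generic $\ell\times\ell'$ matrix $X$ over $\F$, where $\ell\le\ell'$ and $m=\ell+\ell'$. Its length is $q^\delta$, where $\delta=\ell\ell'$, and its mean weight is $(1-1/q)q^\delta$.

Beelen, Ghorpade and H{\o}holdt \cite{BGH} proved that the minimum distance of $\C$ is $d(\ell,m)=q^\delta\prod_{i=1}^\ell(1-q^{-i})$, and that it is attained only by the transforms of a maximal minor. Some higher weights were found by Datta and Ghorpade \cite{DG}. The weight spectrum was determined for $\ell=2$ by Pi\~nero and Singh \cite{PS}, and for $(\ell,m)=(3,6)$ by Singh and Yadav \cite{SY}. For Grassmann codes, Datta and Dutta \cite{DD} found the second weight, and Khaneja and Singh \cite{KS} classified the codewords attaining it. For general affine Grassmann codes even the second weight does not seem to be known.

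Our main result (Theorem \ref{thm:main}) concerns any codeword $f$ of weight at most $1-\eps$ times the mean. Over an extension of $\F$ of degree at most $t$, it gives
$$
f=f_0+f_1+\dots+f_s,\qquad s\le\frac{\log\eps}{\log\beta},\qquad\text{where }\ \beta=1-\prod_{i\ge2}(1-q^{-i}).
$$
Here $f_0$ has degree at most $t$. Each of the other $f_i$ is a combination of the Pfaffians obtained by deleting at most $t$ rows and columns from one alternating matrix $M_0+GXH-(GXH)^T$. The number $t$ depends on $\eps$ alone. The bound on $s$ is best possible whenever $\eps$ is not a power of $\beta$, and the theorem has a converse up to specialization (Section \ref{sec:sharp}). The number $t$ comes from a compactness argument and is not explicit. Near the minimum distance we have an exact result (Theorem \ref{thm:first}). It gives the $\ell-1$ smallest weights ($\ell-2$ if $q=2$), the corresponding codewords and their number.

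We use the theorem that biased multilinear forms have bounded partition rank, but only in bounded degree. It is not uniform in the degree, as Lampert and Moshkovitz \cite{LM} showed using the determinant. The idea that Pl\"ucker coordinates of bounded order should determine all the others comes from the work of Draisma and Eggermont \cite{DE} and Nekrasov \cite{Ne} on Zariski closed families over infinite fields. In Section \ref{sec:rigid} we derive such a statement from a hypothesis on the weight. Section \ref{sec:univ} adapts the regularization of \cite{GT,KL}, the universality of Kazhdan and Ziegler \cite{KZ}, and Draisma's use of an equation of least degree \cite{D}; see also \cite{BDR} for finite fields.

\section{Preliminaries}\label{sec:prelim}

Put $\theta=1-1/q$ and $\pi_k=\prod_{i=1}^k(1-q^{-i})$. Then $\pi_\infty>1/4$ and $\pi_\infty/\pi_k\ge1-q^{-k}$. Random choices are uniform, and $\chi$ is a nontrivial additive character of $\F$. A $k$-linear form $\varphi$, with $k\ge1$, has
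$$
\bias\varphi:=\E\chi(\varphi)=\Pr[\varphi(\cdot,v_2,\dots,v_k)=0],\qquad \Pr[\varphi\ne0]=\theta(1-\bias\varphi).
$$
The $k\times k$ determinant has bias $\beta_k=1-\pi_k/\theta$, which increases to $\beta=\beta(q)$. The following lemma is standard (cf.\ \cite{L}).

\begin{lemma}\label{lem:bias}
Let $\varphi$ be a multilinear form, and let $\psi$ be a sum of multilinear forms in proper subsets of its arguments. Then $|\E\chi(\varphi+\psi)|\le\bias\varphi$. Moreover, the bias does not decrease when the arguments are restricted to subspaces or composed with linear maps.
\end{lemma}
\begin{proof}
An affine function $a$ with linear part $a_0$ has $|\E\chi(a)|=\E\chi(a_0)$. Apply this and the triangle inequality to each argument in turn. For restrictions, apply the first assertion on each product of cosets of the subspaces. Surjective maps preserve the bias.
\end{proof}

By a \emph{$k$-form} we mean an alternating $k$-linear form. For such a form we set
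$$
w(\varphi)=\Pr[\varphi\ne0]/\pi_k\qquad\text{and}\qquad\sigma(\varphi)=1-\pi_\infty w(\varphi)/\theta .
$$
On a space of dimension $n$, the number of $k$-dimensional subspaces on which $\varphi$ is nonzero is $q^{k(n-k)}w(\varphi)$. Since $\bias\varphi=1-\pi_kw(\varphi)/\theta\ge0$, we have
\begin{equation}\label{eq:sigma}
\bias\varphi\le\sigma(\varphi)\le\bias\varphi+q^{-k}.
\end{equation}

A \emph{word} is a linear combination $f$ of the minors, including $1$, of a generic $\ell\times\ell'$ matrix $X$. We assume $\ell\le\ell'$ only in Section \ref{sec:first}. The minors are linearly independent as functions \cite{BGH}, and $\wt(f)=q^\delta\Pr[f\ne0]$. A \emph{specialization} of $f$ is a word $f(X_0+AYB)$, where $Y$ is a generic matrix of any size. The \emph{corner} $f^{[k]}$ is obtained by setting all entries outside the upper left $k\times k$ block equal to zero.

Let $\tilde f$ be the $\ell$-form on $\F^\ell\oplus\F^{\ell'}$ whose value on the rows of $(I\,|\,X)$ is $f(X)$. We put $w(f)=w(\tilde f)$ and $\sigma(f)=\sigma(\tilde f)$. The \emph{top form} of $f$ is the restriction of $\tilde f$ to $\F^{\ell'}$. It is the part of $f$ consisting of $\ell\times\ell$ minors.

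\begin{lemma}\label{lem:mono}
Pulling back or contracting a form does not increase $w$, and so does not decrease $\sigma$. The same holds for passing from a word to a specialization or to its top form. A nonzero form has $w\ge1$.
\end{lemma}
\begin{proof}
For pullbacks use Lemma \ref{lem:bias}. Restriction to a suitable $k$-dimensional subspace then gives $w\ge1$, which is Nogin's bound \cite{N}. The Hodge dual $\varphi^*$ is nonzero on $W^\perp$ exactly when $\varphi$ is nonzero on $W$, so $w(\varphi^*)=w(\varphi)$. Contraction with $v\neq0$, regarded as a form on the quotient by $v$, is dual to restriction to $v^\perp$. This settles contractions.

An invertible substitution $X\mapsto X_0+AXB$ changes $\tilde f$ by a scalar and an invertible linear map. Deleting a column or a row, by setting it to zero, is a restriction or a contraction. Adding an unused column is a pullback. Adding an unused row replaces $\tilde f$ by $\pm z\wedge\tilde f$ with a new coordinate $z$. Row operations show that $\Pr[z\wedge\tilde f\ne0]=(1-q^{-\ell-1})\Pr[\tilde f\ne0]$, so $w$ is unchanged. Every specialization is composed of these operations.
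\end{proof}

\begin{proposition}\label{prop:transfer}
Every word satisfies $\wt(f)\ge\pi_\ell\, w(f)\,q^\delta$. In particular, if $\wt(f)\le(1-\eps)\theta q^\delta$, then $\sigma(f)\ge\eps$.
\end{proposition}
\begin{proof}
It suffices to show that $\Pr_X[\tilde f(Z\,|\,X)\ne0]\le\Pr[f\ne0]$ for every $\ell\times\ell$ matrix $Z$. Equality holds if $Z$ is invertible. Otherwise, after row operations, the nonzero rows of $Z$ are independent. Replace the zero rows one at a time so that $Z$ becomes invertible. Each step turns a linear function of a row of $X$ into an affine function with the same linear part, and this is nonzero at least as often.
\end{proof}

\begin{lemma}\label{lem:corner}
Let $1\le k\le\min(\ell,\ell')$. After a suitable invertible substitution, any word $f$ satisfies $\sigma(f^{[k]})\le\sigma(f)+8q^{-k}$.
\end{lemma}
\begin{proof}
Choose a random flag $U\subset W\subset U'$ in $\F^m$, of dimensions $\ell-k$, $\ell$, $\ell+k$. Up to a scalar, $\tilde f$ induces a $k$-form $\varphi$ on $U'/U$. Computing $\Pr[\tilde f|_W\ne0]$ in two ways gives
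$$
w(f)\,\pi_\ell\pi_{\ell'}/\pi_m=\E\, w(\varphi)\,\pi_k^2/\pi_{2k}.
$$
Hence $\E\,w(\varphi)\ge(\pi_\infty/\pi_k)^2w(f)\ge(1-2q^{-k})w(f)$. So the nonnegative quantity $\sigma(\varphi)-\sigma(f)$ has mean at most $2q^{-k}$. With probability greater than $1/4$, the space $W$ is the row space of some $(I\,|\,X_0)$. For one such flag the difference is therefore at most $8q^{-k}$. Translation by $X_0$ and changes of bases turn $\varphi$ into a nonzero multiple of the form of $f^{[k]}$.
\end{proof}

We need a second description of words. Let $E=R\oplus C$, with $R=\F^\ell$ and $C=\F^{\ell'}$. We call $E$ a \emph{graded space}, and maps between graded spaces are to respect the two summands. Elements of $\bigwedge^aR^*\otimes\bigwedge^{a'}C^*\subseteq\bigwedge E^*$ have \emph{type} $(a,a')$. Sums of forms of types $(a,a)$ are \emph{balanced}.

If a $2$-form or $2$-vector $\omega$ is a sum of decomposable ones $\omega_j$, put $\exp\omega=\bigwedge_j(1+\omega_j)$. Its coefficients are the principal Pfaffians of $\omega$. So it is well defined over any commutative ring, and $\exp(\omega+\omega')=\exp\omega\wedge\exp\omega'$. Let $\hat X=\sum X_{ij}e_i\wedge e_{\ell+j}$. The nonzero coefficients of $\exp\hat X$ are the minors of $X$, up to sign. Thus every word is
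$$
f(X)=\langle T,\exp\hat X\rangle
$$
for a unique balanced $T$, and we identify $f$ with $T$. Pullbacks of $T$ are specializations of $f$. If $X_0=\sum_e u_ev_e^T$, then $f(X_0+X)$ corresponds to the form
\begin{equation}\label{eq:translate}
T'(y)=\sum_J T\big((u_e,v_e)_{e\in J},\,y\big),
\end{equation}
where $y$ is a list of vectors and $J$ runs over all sets of indices $e$.

\begin{definition}
A \emph{pencil} over a field containing $\F$ is a matrix $M(X)=M_0+GXH-(GXH)^T$, of any size, where $G,H,M_0$ are constant and $M_0$ is alternating. A polynomial is \emph{Pfaffian of depth at most $t$} if it is a linear combination of the Pfaffians obtained from one pencil by deleting at most $t$ rows and the corresponding columns.
\end{definition}

For instance, $\det(AXB+U)$ is Pfaffian of depth $0$. The notion is preserved by specialization. These polynomials are combinations of minors, because $\exp M(X)$ is the product of $\exp M_0$ and a linear image of $\exp\hat X$. The next lemma is a form of the minor summation formula (cf.\ \cite{St}).

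\begin{lemma}\label{lem:pf}
If $\omega$ is a $2$-form on $E$ and $p\in\bigwedge E^*$ has degree at most $t$, possibly over an extension field, then $\langle p\wedge\exp\omega,\exp\hat X\rangle$ is Pfaffian of depth at most $t$.
\end{lemma}
\begin{proof}
The $2$-vector $M=\hat X+\sum e_i\wedge e_i^*-\omega$ of $E\oplus E^*$ is a pencil. Let $J$ be a set of indices of even size. Deleting the rows and columns of the $e_j^*$, $j\in J$, gives a Pfaffian equal up to sign to the top coefficient of
$$
\exp\hat X\wedge e_J^*\wedge\exp(-\omega)\wedge\textstyle\bigwedge_i(1+e_i\wedge e_i^*).
$$
Here the coefficient of $e_L$ in $\exp\hat X$ is multiplied by that of $e^*_L$ in $e_J^*\wedge\exp\omega$. The accompanying sign $(-1)^{|L|/2}(-1)^{(|L|-|J|)/2}$ does not depend on $L$. So the Pfaffian is $\pm\langle e_J^*\wedge\exp\omega,\exp\hat X\rangle$. Terms of $p$ of odd degree contribute nothing.
\end{proof}

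Finally, we quote a theorem of Bhowmick and Lovett \cite{BL}, for which Janzer \cite{J} and Mili\'cevi\'c \cite{M} obtained polynomial bounds.

\begin{theorem}\label{thm:prank}
Given $q$, $d\ge2$ and $\eps'>0$, there is $r_0$ with the following property. Every $d$-linear form over $\F$ of bias at least $\eps'$ is a sum of at most $r_0$ products of two multilinear forms in complementary nonempty sets of arguments.
\end{theorem}

\section{The first weights}\label{sec:first}

The following bound is due to Datta and Dutta \cite{DD}. Lemma \ref{lem:mono} gives a short proof.

\begin{lemma}\label{lem:second}
A nonzero form $\varphi$ that is not decomposable has $w(\varphi)\ge1+q^{-2}$.
\end{lemma}
\begin{proof}
Choose vectors with $\varphi(e_1,\dots,e_\ell)=1$. As a complement of their span, take the common kernel of the $\ell$ linear forms obtained by leaving one argument free. Then $\varphi=\tilde f$, where $f$ has constant term $1$ and no linear terms, and $f\neq1$. Take a minor of least order $N\ge2$ occurring in $f$, and set the entries outside it to zero. This gives $1+c\det Y$ with $c\ne0$, whose form $\det Z+c\det Y$ has bias $\beta_N^2$. Hence $w(\varphi)\ge\theta(1-\beta_N^2)/\pi_N=1+\beta_N\ge1+q^{-2}$.
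\end{proof}

\begin{theorem}\label{thm:first}
Every nonzero codeword of $\C$ of weight less than $(1+q^{-2})d(\ell,m)$ has the form $\det(AXB+U)$, where $1\le r\le\ell$, the matrices $A,B,U$ have sizes $r\times\ell$, $\ell'\times r$, $r\times r$, and $A,B$ have rank $r$. For each $r$, the words of this form have weight $\pi_rq^\delta$, and their number is
$$
(q-1)\,q^{r^2}{\ell\brack r}_q{\ell'\brack r}_q .
$$
The weight $\pi_rq^\delta$ is below the threshold if $r\ge3$. It is also below it for $r=2$ if $q\ge3$ or $\ell\le4$. In particular, for $\ell\ge3$ the second weight of $\C$ is $\pi_{\ell-1}q^\delta$.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:transfer} and Lemma \ref{lem:second}, $\tilde f$ is decomposable. So $f=\det((I\,|\,X)D)$ for an $m\times\ell$ matrix $D$ of rank $\ell$. Let $r$ be the rank of its last $\ell'$ rows. Column operations give $f=c\det(Z_1+XB\,|\,Z_2)$, where $Z_2$ has $\ell-r$ independent columns. A nonzero constant has weight above the threshold, so $r\ge1$. Then $f=\det(A(Z_1+XB))$ for a suitable $A$ of rank $r$ with $AZ_2=0$. These steps can be reversed.

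The matrix $AXB+U$ is uniformly distributed, which gives the weight. Up to scalars, the words correspond to the column spaces of the matrices $D$. These are the $\ell$-dimensional subspaces of $\F^m$ meeting $\F^\ell$ in dimension $\ell-r$, which gives the count.

Finally, $\pi_\ell/\pi_r\ge1-q^{-3}$ for $r\ge3$, and $\pi_\ell/\pi_2\ge1-q^{-2}/2$ for $q\ge3$. Also $\pi_4/\pi_2=105/128$ for $q=2$. Each of these exceeds $(1+q^{-2})^{-1}$.
\end{proof}

If $\ell\ge2$ and $\ell'\ge\ell+2$, the threshold cannot be raised. Indeed, a sum of two maximal minors with $\ell-2$ common columns is not decomposable and has weight $(1+\beta_2)d(\ell,m)$.

\section{Rigidity}\label{sec:rigid}

In this section we show that a word with large $\sigma$ is determined, among comparable words, by its terms of bounded order.

\begin{lemma}\label{lem:rigid}
Let $\varphi,\varphi'$ be $\ell$-forms on $V$ with $\varphi-\varphi'=x_1\wedge\dots\wedge x_N\wedge g\ne0$, where $N\ge1$ and the $x_i$ are linear forms. Let $\varphi_0$ be their common restriction to $V_0=\bigcap\ker x_i$. Then
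$$
\bias\varphi+\bias\varphi'\le2\bias\varphi_0-\tfrac1{32}\big(\bias\varphi_0-2/N\big).
$$
\end{lemma}
\begin{proof}
The $x_i$ are independent, and $g|_{V_0}\ne0$. By Lemma \ref{lem:bias} we may restrict the arguments $y=(v_{N+1},\dots,v_\ell)$ to $V_0$. Then $\varphi-\varphi'=g(y)\det\Xi$, where $\Xi=(x_i(v_j))_{i,j\le N}$.

Let $b(y)$ be the bias of the $N$-form $\varphi_0(\cdot,\dots,\cdot,y)$. Given $y$ and $\Xi$, the vectors $v_1,\dots,v_N$ range over cosets of $V_0$. So $|\E[\chi(\varphi')\mid y,\Xi]|\le b(y)$ by Lemma \ref{lem:bias}, and
$$
\bias\varphi+\bias\varphi'\le\E\big[\,b(y)\,|1+\chi(g(y)\det\Xi)|\,\big].
$$
The mean of $|1+\chi(a)|^2$ over $a\ne0$ is at most $2$. Hence, if $g(y)\ne0$, the mean over $\Xi$ of the last factor is at most $2-(2-\sqrt2)\pi_N<2-1/8$. Since $\E\,b(y)=\bias\varphi_0$, it remains to show that, for random $v_2,\dots,v_\ell\in V_0$,
\begin{equation}\label{eq:mass}
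\Pr[\varphi_0(\cdot,v_2,\dots,v_\ell)=0,\ g(y)\ne0]\ge\tfrac14(\bias\varphi_0-2/N).
\end{equation}

Draw random vectors of $V_0$ one at a time, starting with the form $g$. Contract the current form with the new vector if the result is nonzero, and otherwise discard the vector. Stop at degree zero. In degree $i$ a vector is discarded with probability at most $q^{-i}$. So the expected number of discarded vectors is at most $\sum_{i\ge1}1/(q^i-1)<2$. If fewer than $N$ are discarded, then $g$ is nonzero on the span of the first $\ell-1$ vectors.

Thus, with probability at least $\bias\varphi_0-2/N$, we have $\varphi_0(\cdot,v_2,\dots,v_\ell)=0$ while $g$ is nonzero on the span of $v_2,\dots,v_\ell$. This event is invariant under the action of $\mathrm{GL}_{\ell-1}(\F)$ on the tuple. On each orbit within it, $g(y)\ne0$ holds with probability at least $\pi_{\ell-N}>1/4$, because nonzero forms have $w\ge1$. This proves \eqref{eq:mass}.
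\end{proof}

From now until the proof of Theorem \ref{thm:main}, fix $q$ and $0<\eps\le1$. Put $\eta=\eps/300$, choose $k_0$ with $8q^{-k_0}\le\eta$, and let $K=k_0+\lceil4/\eps\rceil$.

\begin{proposition}\label{prop:determined}
Let $f,f'$ be words of the same size, at least $k_0\times k_0$, whose coefficients agree on all minors of order at most $K$. Let $h=f^{[k_0]}$. If $\sigma(h)\ge\eps$ and $\sigma(f),\sigma(f')\ge\sigma(h)-\eta$, then $f=f'$.
\end{proposition}
\begin{proof}
Suppose $f\ne f'$, and let $V_0=\F^\ell\oplus\F^{k_0}$. Let $V=\F^\ell\oplus C'$ be a minimal subspace containing $V_0$ on which the restrictions $\varphi,\varphi'$ of $\tilde f,\tilde f'$ differ. Minors of order greater than $\dim C'$ vanish on matrices with rows in $C'$. Hence $\dim C'>K$, and $N=\dim V/V_0>4/\eps$.

Let $x_1,\dots,x_N$ be linear forms defining $V_0$ in $V$. By minimality, $\varphi-\varphi'$ vanishes on each $\ker x_i$, so it is divisible by $x_1\wedge\dots\wedge x_N$. By Lemma \ref{lem:mono} and \eqref{eq:sigma}, the biases of $\varphi,\varphi',\varphi_0$ all lie between $\sigma(h)-2\eta$ and $\sigma(h)$. Lemma \ref{lem:rigid} now gives $\eps-2\eta-\eps/2\le128\eta$, which is false.
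\end{proof}

\section{Universal systems}\label{sec:univ}

A \emph{system} on a graded space $E$ is a finite tuple $g=(g_1,\dots,g_r)$ of forms, each of a single type and of positive degree. The list of the types is its \emph{shape}. We say that $g$ \emph{determines} a form or system $T$ if, for any maps $\rho,\rho':E'\to E$, the equality $\rho^*g=\rho'^*g$ implies $\rho^*T=\rho'^*T$. A sequence of systems $g^{(n)}$ of one shape is \emph{universal} if every system of that shape is a pullback of $g^{(n)}$ for all sufficiently large $n$.

\begin{lemma}\label{lem:regular}
Every sequence of systems of one shape has a subsequence that is determined, term by term, by a universal sequence.
\end{lemma}
\begin{proof}
Suppose first that, for every nontrivial linear combination of members of equal type, the bias tends to zero. Here a form of type $(a,a')$ is viewed as a multilinear form on $R^a\times C^{a'}$. Fix $E'$ and choose $\rho$ at random. The coordinates of $\rho^*g$ are the values $g_i(\rho e_J)$, for sets $J$ of basis vectors of $E'$. Given a nontrivial combination of these coordinates, take a maximal $J$ that occurs in it, and fix the images of the other basis vectors. Lemma \ref{lem:bias} shows that the mean of $\chi$ on this combination tends to zero. So $\rho^*g^{(n)}$ becomes equidistributed, and the sequence is universal.

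Otherwise, after passing to a subsequence and making an invertible linear change of the members, we have $\bias g_1^{(n)}\ge\eps'>0$. Let $d$ be the degree of $g_1$. We show that $g_1^{(n)}$ is determined by a system of a fixed shape whose degrees are less than $d$. Replacing $g_1$ by that system lowers the multiset of degrees in a well-founded order, so the lemma follows by induction. If $d=1$, then $g_1=0$. So let $d\ge2$.

By Theorem \ref{thm:prank}, all pullbacks over $\Fb$ of all the $g_1^{(n)}$ to $\Fb^N\oplus\Fb^N$ lie in a variety of dimension $O(N^{d-1})$. The dimension of the space of forms of this type grows like $N^d$. So we can fix $N$ such that they satisfy a nonzero equation, of degree $D$, say.

For given $n$, let $Q$ be a nonzero polynomial of least degree vanishing on these pullbacks of $g_1=g_1^{(n)}$. It is neither constant nor a $p$-th power, where $p$ is the characteristic. So its derivative $\partial_JQ$ with respect to some coordinate is nonzero. By minimality, $\rho\mapsto\partial_JQ(\rho^*g_1)$ is a nonzero polynomial, and its degree is at most $dD$. It is therefore nonzero at some $\rho_0$ defined over a fixed field $\mathbb F_{q^e}$ with $q^e>dD$.

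For each $j\in J$, replace $\rho_0e_j$ by $\rho_0e_j+t_jv_j$, where $v_j$ is an arbitrary vector of the same summand. The coefficient of $\prod t_j$ in the identity $Q(\rho^*g_1)=0$ is
$$
\partial_JQ(\rho_0^*g_1)\cdot g_1\big((v_j)_{j\in J}\big)+Q_1 .
$$
Here $Q_1$ is a polynomial in the values of $g_1$ on lists consisting of some of the $v_j$ and at least one of the $\rho_0e_i$. Hence $g_1$ is determined by its contractions with nonempty sets of vectors $\rho_0e_i$. Their components in a basis of $\mathbb F_{q^e}$ over $\F$, with the constants omitted, form the required system.
\end{proof}

\begin{definition}
A \emph{rule} $\Phi$ assigns a balanced form $\Phi(g)$ to every system $g$ of a given shape, in such a way that $\Phi(\rho^*g)=\rho^*\Phi(g)$ for all $\rho$. It is \emph{biased} if all the words $\Phi(g)$ have $\sigma\ge\eps$.
\end{definition}

\begin{proposition}\label{prop:rule}
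Let $T_n$ be words of size at least $k_0\times k_0$ with $\sigma(T_n)\ge\eps$. After invertible substitutions and passage to a subsequence, we have $T_n=\Phi(g^{(n)})$ for one biased rule $\Phi$ and suitable systems $g^{(n)}$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:corner}, and since there are finitely many corners, we may assume that all $T_n$ have the same $k_0\times k_0$ corner $h$, with $\sigma(h)\ge\sigma(T_n)\ge\sigma(h)-\eta$. Let $E_0=\F^{k_0}\oplus\F^{k_0}$ be the space of the corner.

Contract the components of $T_n$ of degree at most $2K$ with all sets of basis vectors of $E_0$, including the empty set. The results of positive degree form a system of a fixed shape, and we claim that it determines $T_n$. Suppose $\rho,\rho'$ give equal pullbacks of it to $E'$. Extend both maps by the inclusion of $E_0$. The two pullbacks of $T_n$ to $E_0\oplus E'$ then satisfy the hypotheses of Proposition \ref{prop:determined}, so they are equal. This proves the claim. By Lemma \ref{lem:regular} we may thus assume that $T_n$ is determined by $g^{(n)}$, for a universal sequence $g^{(n)}$.

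For fixed $E'$ and large $n$, the formula $\Phi_n(\rho^*g^{(n)})=\rho^*T_n$ defines a map on all systems of this shape on $E'$. There are finitely many such maps for each $E'$. So along a diagonal subsequence $\Phi_n$ is eventually constant on each $E'$, and the limit is a rule $\Phi$. Every $\Phi(g)$ is a pullback of some $T_n$, and hence $\sigma(\Phi(g))\ge\max(\eps,\sigma(h)-\eta)$.

For large $n$ we have $\Phi_n=\Phi$ on $\F^K\oplus\F^K$. Then $T_n$ and $\Phi(g^{(n)})$ agree on all minors of order at most $K$, and they are equal by Proposition \ref{prop:determined}.
\end{proof}

\section{Characterization of codewords below the mean}\label{sec:char}

Fix a biased rule $\Phi$ for systems $(g_1,\dots,g_r)$. Let $g_i$ have type $(a_i,a_i')$ and degree $d_i$, and number the members so that those of degree $2$ come last.

For a vector $\alpha$ of $r$ nonnegative integers, the \emph{model} of $\alpha$ is the following system. The basis vectors of its space are called \emph{legs}, and are of two kinds, $R$ and $C$. They are divided into ordered \emph{blocks}. There are $\alpha_i$ blocks with label $i$, each consisting of $a_i$ legs in $R$ followed by $a_i'$ legs in $C$. The form $g_i$ is the sum, over these blocks, of the wedge product of the dual vectors of the block. The model is \emph{balanced} if it has equally many legs of each kind. Let $c_\alpha$ be the value of $\Phi(g)$ on all the legs, listed block by block with increasing labels. It is zero unless the model is balanced.

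\begin{lemma}\label{lem:expand}
Write each member of a system as a sum $g_i=\sum_jg_{ij}$ of decomposable forms of its type. Put $\gamma_n(g_i)=\sum_{j_1<\dots<j_n}g_{ij_1}\wedge\dots\wedge g_{ij_n}$. Then
$$
\Phi(g)=\sum_\alpha c_\alpha\,\gamma_{\alpha_1}(g_1)\wedge\dots\wedge\gamma_{\alpha_r}(g_r).
$$
Moreover, $c_\alpha=0$ if $\alpha_i\ge2$ for some $i$ with $d_i=1$.
\end{lemma}
\begin{proof}
The linear factors of the $g_{ij}$ exhibit $g$ as a pullback of a model, so we may assume that $g$ is a model. The value of $\Phi(g)$ on a set of legs can be computed after restricting $g$ to their span. If the set is a union of blocks, the restriction is again a model, and the value is as stated. Otherwise the set contains a leg of an incomplete block. The restricted system is invariant under the projection killing this leg, so the value is zero.

For the last assertion, the model is invariant under the singular map that sends one leg with label $i$ to another and fixes all other legs.
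\end{proof}

An \emph{edge} in a model is a pair $(u,v)$ of an $R$-leg and a $C$-leg. Edges are chosen disjoint, and the remaining legs are \emph{free}. Consider a balanced model with $n\ge1$ blocks and $N$ legs of each kind, and suppose that
$$
k(\alpha):=N-n+1=1+\tfrac12\sum\alpha_i(d_i-2)\ge1 .
$$
Then edges can be chosen that join the blocks into a tree, leaving $k(\alpha)$ free legs of each kind. Indeed, suppose there are $n'\ge2$ components so far, each with a free leg. There are $k(\alpha)+n'-1\ge n'$ free legs of each kind, so some component has at least two. It can be joined to another component, and the result still has a free leg.

We shall apply $\Phi$ to models containing several such trees, and translate by a matrix that includes $uv^T$ for each edge $(u,v)$. By Lemma \ref{lem:expand}, the legs in a nonzero term of \eqref{eq:translate} form a union of blocks. Hence \emph{such a term uses either all or none of the legs of each tree}.

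\begin{lemma}\label{lem:bounded}
Among the $\alpha$ with $c_\alpha\ne0$, the entries $\alpha_i$ with $d_i\ne2$ are bounded.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:expand} it suffices to bound $k=k(\alpha)$, and we may assume $k\ge2$. Take $M$ disjoint copies of a tree for $\alpha$, apply $\Phi$, and translate to obtain $T'$. Let $u_j$ be the sum of the $j$-th free $R$-legs of the copies. On the span of the free $C$-legs consider
$$
\tau(y_1,\dots,y_k)=T'(u_1,y_1,\dots,u_k,y_k).
$$
This is the top form of a specialization, so $\sigma(\tau)\ge\eps$. Each nonzero term uses exactly one copy. So $\tau$ is a sum of $M$ determinants in disjoint sets of coordinates, with coefficients $\pm c_\alpha$. By \eqref{eq:sigma}, $\eps\le\beta_k^M+q^{-k}$ for all $M$. Hence $q^k\le1/\eps$.
\end{proof}

We turn to the members of degree $2$. Let $S=\F[z_i:d_i=2]$, and grade it as $S=\bigoplus_{d\in\mathbb Z}S_d$ by giving $z_i$ the \emph{charge} $a_i-a_i'\in\{-2,0,2\}$. The ring $S_0$ is generated by the variables of charge $0$ and the products of a variable of charge $2$ with one of charge $-2$. Each $S_d$ is generated as an $S_0$-module by finitely many monomials. Let $\mathfrak n$ be the ideal of $S_0$ spanned by the nonconstant monomials.

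A monomial $\mu$ specifies a collection of blocks of size $2$, whose order is immaterial. If $\mu\in\mathfrak n$, these blocks can be joined into a \emph{$\mu$-tree} with just two free legs $u',v'$. Replacing $v'$ by $-v'$ if necessary, we assume that the wedge product of $u'\wedge v'$ with all the edges equals the wedge product of the blocks.

Call a linear functional $\lambda$ on $S_0$ \emph{admissible} if, for every $k\ge1$ and every finite-dimensional $L\subseteq\mathfrak n$, the $k$-form $\lambda(\det(y_1,\dots,y_k))$ on $L^k$ has $\sigma\ge\eps$. Then $x\mapsto\lambda(ax)$ is also admissible for every $a\in S_0$, as one sees by multiplying the first coordinates by $a$.

Let $B$ be a balanced model whose legs are paired off as $(u_1,v_1),\dots,(u_n,v_n)$. For $J\subseteq\{1,\dots,n\}$ we define a functional $\lambda_J$ on $S_0$. Given a monomial $\mu$, adjoin its blocks to $B$ and apply $\Phi$. Then $\lambda_J(\mu)$ is the value on $(u_j,v_j)_{j\in J}$ followed by the blocks of $\mu$.

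\begin{lemma}\label{lem:admissible}
For any $b_1,\dots,b_n\in S_0$, the functional $\lambda(x)=\sum_J\lambda_J\big(x\prod_{j\in J}b_j\big)$ is admissible.
\end{lemma}
\begin{proof}
We enlarge $B$ and build a translation matrix $X_0$. For the constant term $c$ of $b_j$, add $cu_jv_j^T$ to $X_0$. For each other term $c\mu$ of $b_j$, adjoin a new $\mu$-tree with free legs $u',v'$, and add $u_jv'^T-cu'v_j^T$ to $X_0$.

We may assume that $L$ is spanned by monomials. For each of these monomials $\mu$ and each $i\le k$, adjoin a further $\mu$-tree, with free legs $u_{\mu,i},v_{\mu,i}$. Identify the span of the $v_{\mu,i}$ with $L^k$. Add the edges of all the trees to $X_0$, apply $\Phi$, and translate to obtain $T'$. Then
$$
\tau(y_1,\dots,y_k)=T'\Big(\sum_\mu u_{\mu,1},\,y_1,\ \dots,\ \sum_\mu u_{\mu,k},\,y_k\Big)
$$
is the top form of a specialization, so $\sigma(\tau)\ge\eps$.

Expand $\tau$ by \eqref{eq:translate}. If the tree of a term $c\mu$ of $b_j$ is used, then so are both summands of $X_0$ that attach it. Since
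$$
(u_j\wedge v')\wedge(-cu'\wedge v_j)=c\,(u_j\wedge v_j)\wedge(u'\wedge v'),
$$
it contributes the factor $c$, the pair $(u_j,v_j)$ and the blocks of $\mu$. Each pair is used at most once. Hence $\tau(v_{\mu_1,1},\dots,v_{\mu_k,k})=\lambda(\mu_1\cdots\mu_k)$. Also $\tau$ vanishes on basis vectors of which two share the second index $i$, because only one leg $u_{\mu,i}$ is available. Thus $\tau=\lambda(\det(y_1,\dots,y_k))$.
\end{proof}

\begin{lemma}\label{lem:finite}
An admissible functional vanishes on an ideal of finite codimension in $S_0$. So does every $\lambda_J$.
\end{lemma}
\begin{proof}
Let $\mathfrak a$ be the largest ideal on which the admissible functional $\lambda$ vanishes, and suppose that $S_0/\mathfrak a$ is infinite. Then $S_0/\mathfrak p$ is infinite for some minimal prime $\mathfrak p$ over $\mathfrak a$. Minimal primes are associated, so $\mathfrak p=\{x:ax\in\mathfrak a\}$ for some $a$. The image of $\mathfrak n$ modulo $\mathfrak p$ is infinite. For $c\notin\mathfrak p$, the ideal $ac\mathfrak n$ is therefore not contained in $\mathfrak a$, and there is $x_c\in\mathfrak n$ with $\lambda(acx_c)\ne0$.

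Choose $k$ with $q^{-k}\le\eps/2$, and a finite-dimensional $L_1\subseteq\mathfrak n$ whose image modulo $\mathfrak p$ has more than $2k/\eps$ elements. For $y_1,\dots,y_{k-1}\in L_1^k$, let $c$ be the determinant of their first $k-1$ coordinates. By the Schwartz--Zippel lemma over the domain $S_0/\mathfrak p$, we have $\Pr[c\in\mathfrak p]<\eps/2$. Let $L_2$ be spanned by the finitely many $x_c$ that arise. Whenever $c\notin\mathfrak p$, the function $\lambda(a\det(y_1,\dots,y_k))$ of $y_k\in L_2^k$ is nonzero. So this multilinear form has bias less than $\eps/2$. By Lemma \ref{lem:bias} and \eqref{eq:sigma}, this contradicts admissibility.

Finally, take all $b_j\in\{0,1\}$ in Lemma \ref{lem:admissible}. By inclusion and exclusion, each $\lambda_J$ is a linear combination of admissible functionals.
\end{proof}

Write $\alpha=(\kappa,\alpha')$, where $\alpha'$ collects the entries with $d_i=2$. Define a functional $\Lambda_\kappa$ on $S$ by $\Lambda_\kappa(z^{\alpha'})=c_{(\kappa,\alpha')}$. By Lemma \ref{lem:bounded}, only finitely many $\Lambda_\kappa$ are nonzero. Each is supported on the single piece $S_{d(\kappa)}$ that makes the model balanced.

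\begin{lemma}\label{lem:count}
There is an ideal $\mathfrak a$ of finite codimension in $S_0$ such that $\Lambda_\kappa(\mathfrak aS_{d(\kappa)})=0$ for all $\kappa$, and such that the number $s$ of its zeros over $\Fb$, other than the point $\mathfrak n$, satisfies $\beta^s\ge\eps$.
\end{lemma}
\begin{proof}
Let $\kappa$ range over the indices with $\Lambda_\kappa\ne0$, and $\nu$ over a finite set of monomial generators of $S_{d(\kappa)}$. Let $B$ be the disjoint union of the models given by the pairs $(\kappa,\nu)$, with the legs paired off within each of them. Then each functional $x\mapsto\Lambda_\kappa(\nu x)$ is one of the $\pm\lambda_J$. Let $\mathfrak a$ be the largest ideal on which all the $\lambda_J$ vanish. By Lemma \ref{lem:finite}, $S_0/\mathfrak a$ is a finite product of finite local rings $A_\xi$.

By the choice of $\mathfrak a$, some $\lambda_J$ is nonzero on $A_\xi$. Let $J_\xi$ be a minimal such set. Choose $b_j\in S_0$ whose image in $A_\xi$ is $1$ if $j\in J_\xi$ and $0$ otherwise. The functional $\lambda$ of Lemma \ref{lem:admissible} then agrees with $\lambda_{J_\xi}$ on $A_\xi$, so it is nonzero on every factor.

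In $A_\xi$, consider the highest power of the maximal ideal on which $\lambda$ is nonzero, and take an element $a_\xi$ of it with $\lambda(a_\xi)\ne0$. For the factor at $\mathfrak n$, if there is one, take $a_\xi=0$ instead. Let $a\in S_0$ have these components. Then $x\mapsto\lambda(ax)$ is a sum of nonzero functionals on the residue fields $\mathbb F_{q^{e_\xi}}$, $\xi\ne\mathfrak n$, and $\mathfrak n$ maps onto the product of these fields. So, for large $L$, the form $\lambda(a\det(y_1,\dots,y_k))$ has the same bias as a sum of independent determinants, one over each field. Letting $k\to\infty$ in \eqref{eq:sigma}, we find
$$
\eps\le\prod_{\xi\ne\mathfrak n}\beta(q^{e_\xi}).
$$
Now $\beta(q)\ge\beta_3=q^{-2}(1+q^{-1}-q^{-3})>q^{-2}/(1-q^{-2})$. Thus for $e\ge2$ we have $\beta(q^e)\le q^{-2e}/(1-q^{-e})\le\beta(q)^e$. Since $s=\sum_{\xi\neq\mathfrak n}e_\xi$, the lemma follows.
\end{proof}

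\begin{proposition}\label{prop:structure}
With $s$ as in Lemma \ref{lem:count}, every $\Phi(g)$ is the balanced part of a form $p_0+\sum_{i=1}^sp_i\wedge\exp\omega_i$, where the $\omega_i$ are $2$-forms. The degrees of the $p_i$ and of the field of definition are bounded in terms of $\Phi$ alone.
\end{proposition}
\begin{proof}
Extend scalars to $\Fb$. At a zero of $\mathfrak a$, the products of the variables of charges $2$ and $-2$ form a matrix of rank at most one. So this zero is induced by a choice $\zeta$ of values for all the variables. If the matrix vanishes, we take all charged coordinates of $\zeta$ to be zero. Let $\zeta_1,\dots,\zeta_s$ be the points so obtained from the zeros other than $\mathfrak n$. Put $\zeta_0=0$, and let $\mathfrak m_i\subset S$ be the maximal ideal of $\zeta_i$. Under scaling of the variables according to their charges, the orbit closure of every zero of $\mathfrak aS$ contains one of the $\zeta_i$.

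Let $x\in S_d\setminus\mathfrak aS_d$. Its annihilator in $S/\mathfrak aS$ is a proper homogeneous ideal, and therefore vanishes at some $\zeta_i$. By Krull's intersection theorem, $x\notin\mathfrak aS+\mathfrak m_i^n$ for large $n$. Since $S_d/\mathfrak aS_d$ has finite dimension, it embeds in $\bigoplus_iS/(\mathfrak aS+\mathfrak m_i^n)$ for large $n$. Hence there are $n$ and functionals $\Lambda_{\kappa,i}$ on $S/\mathfrak m_i^n$ such that $\Lambda_\kappa=\sum_{i=0}^s\Lambda_{\kappa,i}$ on $S_{d(\kappa)}$. These finitely many data are defined over one finite field.

Put $\omega=\sum_{d_j=2}z_jg_j$, and let $\omega_i$ be its value at $\zeta_i$, so that $\omega_0=0$. Write $\gamma_\kappa=\bigwedge_{d_j\ne2}\gamma_{\kappa_j}(g_j)$. Lemma \ref{lem:expand} says that $\Phi(g)=\sum_\kappa\gamma_\kappa\wedge\Lambda_\kappa(\exp\omega)$. Replacing $\Lambda_\kappa$ by $\sum_i\Lambda_{\kappa,i}$ adds only unbalanced terms. Finally,
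$$
\Lambda_{\kappa,i}(\exp\omega)=\Lambda_{\kappa,i}\big(\exp(\omega-\omega_i)\big)\wedge\exp\omega_i .
$$
The first factor has degree less than $2n$, because $\omega-\omega_i$ has coefficients in $\mathfrak m_i$.
\end{proof}

\begin{theorem}\label{thm:main}
For every $0<\eps\le1$ there is an integer $t=t(\eps)$ with the following property. For all $q$, $\ell$ and $m$, every codeword $f$ of $\C$ with
$$
\wt(f)\le(1-\eps)(1-1/q)\,q^\delta
$$
can be written, over an extension of $\F$ of degree at most $t$, as $f=f_0+f_1+\dots+f_s$. Here $f_0$ is a combination of minors of order at most $t$, each of $f_1,\dots,f_s$ is Pfaffian of depth at most $t$, and $\beta(q)^s\ge\eps$.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:transfer}, $\sigma(f)\ge\eps$. If $f\ne0$, then $w(f)\ge1$ gives $\eps\le\beta(q)\le1/(q^2-q)$. So only finitely many $q$ are involved, and we may fix $q$.

Suppose that for each $n$ there is a word $T_n$ with $\sigma(T_n)\ge\eps$ that has no decomposition with $t=n$. It has more than $n$ rows and more than $n$ columns, since otherwise it could serve as $f_0$. Invertible substitutions preserve decompositions. So by Proposition \ref{prop:rule} we may assume that $T_n=\Phi(g^{(n)})$ for one biased rule $\Phi$ and infinitely many $n$. Unbalanced forms pair to zero with $\exp\hat X$. Hence Proposition \ref{prop:structure} and Lemma \ref{lem:pf} decompose all these $T_n$ with a single value of $t$, a contradiction.
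\end{proof}

\begin{remark}
The $q$ words $f+c$, $c\in\F$, have average weight $\theta q^\delta$. So codewords of weight at least $(1+\eps)\theta q^\delta$ also have such a decomposition, with $\eps/(q-1)$ in place of $\eps$. Further, the proof uses only that $\sigma(f)\ge\eps$. It therefore applies equally when $\tilde f$, as a codeword of the Grassmann code, has weight at most $(1-\eps)\theta q^\delta/\pi_\infty$.
\end{remark}

\section{Sharpness}\label{sec:sharp}

Let $X=(X^{(1)}|\cdots|X^{(s)})$ consist of $s\ge1$ square blocks. The word $f=\sum_j\det X^{(j)}$ has weight $(1-\beta_\ell^s)\theta q^\delta$. If $\eps<\beta^s$, it thus satisfies the hypothesis of Theorem \ref{thm:main} for all large $\ell$. By the next result, the bound on the number of Pfaffian terms is best possible whenever $\eps$ is not a power of $\beta$.

\begin{proposition}
If $\ell$ is large in terms of $s$ and $t$, then this $f$ is not the sum, over $\Fb$, of a combination $f_0$ of minors of order at most $t$ and of $s-1$ Pfaffian polynomials of depth at most $t$.
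\end{proposition}
\begin{proof}
Suppose that it is. Choose $X_0$ over $\Fb$ at which all blocks are invertible and all the pencils have their maximal rank. A pencil of corank greater than $t$ at $X_0$ contributes zero and can be omitted. Border the others by at most $t$ constant rows and columns so that they are invertible at $X_0$. The depths are then at most $2t$.

Take distinct nonzero $c_1,\dots,c_s\in\Fb$, put $n=2s^2(2t+1)$, and substitute
$$
X^{(j)}=\Big(I+c_j\sum_{i=1}^ny_iu_iv_i^T\Big)X_0^{(j)} .
$$
Each pencil becomes a $2$-vector $M+\sum y_i\,g_i\wedge h_i$, where $M$ is invertible, $g_i$ is linear in $u_i$, and $h_i$ is linear in $v_i$. The corresponding term is a combination of the top coefficients of
$$
e_J\wedge\textstyle\bigwedge_i(1+y_i\,g_i\wedge h_i)\wedge\exp M,\qquad |J|\le2t .
$$
There is an alternating form $\Omega$ such that the top coefficient of $x_1\wedge\dots\wedge x_{2r}\wedge\exp M$ is $\Pf(M)\Pf(\Omega(x_a,x_b))$ for all vectors $x_a$. This is Wick's formula, and can be checked in a symplectic basis.

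Choose the pairs $(u_i,v_i)$ successively, so that $v_i^Tu_{i'}=\delta_{ii'}$ and, for each pencil, $g_i,h_i$ are $\Omega$-orthogonal to $g_{i'},h_{i'}$ when $i\ne i'$. This is possible for large $\ell$, since apart from $v_i^Tu_i=1$ each step only confines $u_i$ and $v_i$ to subspaces of bounded codimension. Then $\det X^{(j)}$ is a nonzero multiple of $\prod_i(1+c_jy_i)$.

All the terms have degree at most one in each $y_i$. Let $D_{i,a}$ be the operator sending $P+P'y_i$ to $P'-aP$. One operator $D_{i,c_j}$ kills $\det X^{(j)}$, and any $t+1$ of the operators $D_{i,0}$ together kill $f_0$. A Pfaffian term is killed by any $2t+1$ of the operators $D_{i,a_i}$ with $a_i=\Omega(g_i,h_i)$. Indeed, these remove from Wick's formula the matchings that pair $g_i$ with $h_i$, and each such $g_i$ would then have to be paired with a factor of $e_J$.

For each $i$, some $c_j$ differs from the numbers $a_i$ of all the pencils, as there are at most $s-1$ of them. One $j$ has this property for at least $2s(2t+1)$ indices $i$. Using disjoint sets of these indices, we can kill $f_0$, the Pfaffian terms and the other determinants. None of the operators used kills a factor $1+c_jy_i$, so $\det X^{(j)}$ survives. This is a contradiction.
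\end{proof}

A word with a decomposition as in Theorem \ref{thm:main} need not have weight below the mean, as the word $X_{11}$ shows. However, decompositions pass to specializations, and up to specialization the converse does hold.

\begin{proposition}
Given $q$, $s$ and $t$, there is $\eps'>0$ with the following property. Every word with a decomposition $f_0+\dots+f_s$ as in Theorem \ref{thm:main} is a specialization of a word of weight at most $1-\eps'$ times the mean.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:pf} with $\omega=0$, all $s+1$ terms are Pfaffian of depth at most $t'=2t$. They are defined over $\mathbb F_Q$, where $Q=q^e$ and $e\le t$. Add to each pencil $t'+2$ diagonal blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ that are never deleted. Each term is then a linear form in the last row of its pencil.

Let $\xi_1,\dots,\xi_e$ be a basis of $\mathbb F_Q$ over $\F$. For each pencil, of size $N$, give $X$ a further $eN$ rows and $N$ columns that are used by this pencil only. Do this by adjoining $(\xi_1I|\cdots|\xi_eI)$ to $G$ and $I$ to $H$. The pencils become independent uniformly distributed alternating matrices over $\mathbb F_Q$. Apply an $\F$-linear projection $\mathbb F_Q\to\F$ to the coefficients of the new sum. This gives a word $f^+$ that specializes to the given word.

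For $c\ne0$, the mean of $\chi(cf^+)$ is the product, over the terms, of the probability that the linear form in the last row vanishes identically. It does vanish if the leading block of size $N-1$ has corank at least $t'+2$. Take $j\in\{t'+2,t'+3\}$ with $N-1-j$ even. The leading block of size $N-1-j$ is invertible with probability greater than $1/4$. Its Schur complement in the block of size $N-1$ is then zero with probability $Q^{-j(j-1)/2}$. Hence $\eps'=\big(4q^{t(2t+3)^2}\big)^{-s-1}$ has the required property.
\end{proof}

It remains open to find an explicit bound for $t(\eps)$, and in particular to decide whether $t(\eps)=O(\log(1/\eps))$.

\end{document}
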